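\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Existence and uniqueness of catenoidal solutions to quasilinear one-phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-phase free boundary problem for rotation invariant quasilinear operators $\dv(a(|\nabla u|)\nabla u)$, which may be degenerate or singular. In every dimension $n\ge3$ we prove that it has an entire solution of catenoid type, and that this solution is unique up to dilations among axially symmetric solutions with the same monotonicity and behavior at infinity. Its gradient is a homeomorphism of the positive phase onto the unit ball. The result covers the $p$-Laplacian for all $1<p<\infty$. For the minimal surface operator it gives a two-ended capillary minimal hypersurface in a half-space for every acute contact angle.
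\end{abstract}

\section{Introduction}

Given a dimension $n\ge 3$, we look for continuous functions $u\colon\R^n\to[0,\infty)$ such that
\begin{equation}\label{P}
\left\{
\begin{array}{rll}
\dv\big(a(|\nabla u|)\nabla u\big)&=0 &\text{in } \Omega:=\{u>0\},\\
|\nabla u|&=1 &\text{on } \Gamma:=\partial\Omega .
\end{array}\right.
\end{equation}
The coefficient is subject to two structural conditions.
\begin{itemize}
\item[(A1)] $a$ is smooth and positive on $(0,\infty)$.
\item[(A2)] The function $q(\sigma):=1+\sigma a'(\sigma)/a(\sigma)$ lies between two positive constants on each interval $(0,M]$.
\end{itemize}
The main examples are
\begin{equation}\label{examples}
a(\sigma)=\sigma^{p-2},\quad 1<p<\infty,\qquad\text{and}\qquad
a(\sigma)=(1+\sigma^2\tan^2\Theta)^{-1/2},\quad 0<\Theta<\tfrac\pi2 .
\end{equation}
In the second case the graph of $u\tan\Theta$ is a minimal hypersurface that meets a hyperplane at the constant angle $\Theta$.

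Write $X=(x',z)\in\R^{n-1}\times\R$ and $r=|x'|$. We call a weak solution of \eqref{P} \emph{catenoidal} if it depends only on $r$ and $|z|$ and has the following properties.
\begin{itemize}
\item[(C1)] $\Gamma$ is a smooth hypersurface and $\{u=0\}=\{r\ge r_0,\ |z|\le g(r)\}$. Here $r_0>0$, and $g$ is continuous on $[r_0,\infty)$, smooth and positive on $(r_0,\infty)$, with $g(r_0)=0$ and $g'(r)\to0$ as $r\to\infty$.
\item[(C2)] $u\in C^1(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{0\})$, and $\nabla u$ is bounded.
\item[(C3)] $u_r<0$ in $\Omega\cap\{r>0\}$, and $u_z>0$ in $\Omega^+:=\Omega\cap\{z>0\}$.
\end{itemize}
The positive phase thus has two ends, joined by a neck of radius $r_0$. The class is invariant under the dilations $u\mapsto\mu u(\cdot/\mu)$.

Two dilates of a catenoidal solution always cross, so the usual sliding arguments do not apply. Moreover the origin is a critical point of $u$, and the equation may degenerate there.

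The variational theory of \eqref{P} was developed by Alt and Caffarelli \cite{AC} for the Laplacian, and in \cite{ACF,DP,MW} for quasilinear operators. For the Laplacian in the plane, Hauswirth, H\'elein and Pacard \cite{HHP} found the double hairpin solution, which Traizet \cite{T} related to the catenoid. They conjectured that it has an analogue in higher dimensions. Liu, Wang and Wei \cite{LWW} constructed one by a mountain pass argument. Fern\'andez-Real, Florit-Simon and Serra \cite{FFS} found its expansion at infinity. They also proved that in $\R^3$ every solution of finite Morse index is one-dimensional, radial or catenoidal; by Long and Zhou \cite{LZ} this holds for $3\le n\le 6$. Uniqueness and nondegeneracy of the catenoidal solution were recently obtained by Liu, Wang, Wei and Yang \cite{LWWY}. These results on entire solutions all concern the Laplacian. To our knowledge, neither existence nor uniqueness was known for the nonlinear operators \eqref{examples} when $n\ge3$.

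Here we settle both questions. We prove that \emph{for every $n\ge3$ and every coefficient satisfying {\rm(A1)} and {\rm(A2)}, problem \eqref{P} has exactly one catenoidal solution with $r_0=1$} (Theorems \ref{t unique} and \ref{t exist}). Uniqueness is asserted within the class (C1)--(C3); we do not study solutions without symmetry. Of the results on entire solutions above, we use only the existence of a catenoidal solution for the Laplacian.

In Section \ref{S shape} we show that the meridian curve of $\Gamma$ is strictly convex and that, at infinity in $\Omega^+$,
$$
u=z-d+c\,\Big(r^2+\frac{(z-d)^2}{q(1)}\Big)^{\frac{2-n}2}+O\big(|X|^{\frac12-n}\big),\qquad c,d>0 .
$$
In Section \ref{S hodograph} we prove that $\nabla u$ is a homeomorphism of $\Omega$ onto the unit ball. The argument is of Rad\'o--Kneser--Choquet type, with stream functions, as in Alessandrini and Nesi \cite{AN}. Two solutions $u$ and $\tilde u$ can then be compared at points where their gradients agree. In Section \ref{S unique} we show that
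$$
E=u-\frac{r}{\tilde r}\,\tilde u ,
$$
as a function of the common gradient, obeys a maximum principle. It vanishes on the unit sphere, and this leads to uniqueness. The maximum principle builds on the classical relation between planar elliptic equations and quasiregular maps \cite{N,AIM}; the critical point needs a separate argument. The same principle shows that the linearized problem has no decaying symmetric solutions. In Section \ref{S exist} we combine this with a compactness theorem and deform the Laplacian into the given operator.

\section{Shape of the free boundary and behavior at infinity}\label{S shape}

Throughout this section and the next, $u$ is a catenoidal solution. We set
$$
m=n-2,\qquad s=-u_r,\qquad t=u_z,\qquad q_1=q(1),\qquad A(\xi)=I+\big(q(|\xi|)-1\big)\frac{\xi\otimes\xi}{|\xi|^2}.
$$
On $\Gamma$, the vector $\nu=\nabla u$ is the inner unit normal. In $\Omega\setminus\{0\}$ we have $\tr(A(\nabla u)D^2u)=0$, and the derivatives of $u$ are annihilated by
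$$
L\zeta:=\dv\big(a(|\nabla u|)A(\nabla u)\nabla\zeta\big).
$$
Let $D=\{(r,z): r>0,\ u>0\}$ be the meridian domain. We also write $\Gamma$ for the meridian curve of the free boundary. In $D$,
\begin{equation}\label{meridian}
A^{rr}u_{rr}+2A^{rz}u_{rz}+A^{zz}u_{zz}+m\,u_r/r=0 .
\end{equation}

We use two known regularity results. First, Lipschitz weak solutions satisfy interior $C^{1,\gamma}$ estimates and, when nonnegative, Harnack's inequality \cite{L}. They are smooth where their gradient does not vanish.

Second, suppose that $|\nabla u-e_n|\le 1/10$ near a piece of $\Gamma$, possibly after a rotation. The partial hodograph transform $y=(x',u)$, $z=y_n+h(y)$ of \cite{KN} gives
\begin{equation}\label{partial}
b_{ij}(\nabla h)h_{ij}=0\ \text{ in }\{y_n>0\},\qquad h_n=\sqrt{1+|\nabla'h|^2}-1\ \text{ on }\{y_n=0\},
\end{equation}
where $(b_{ij})$ is smooth, uniformly elliptic and equal to $A(e_n)$ at $0$. The H\"older gradient estimate for oblique problems \cite{LT} and Schauder theory give, on concentric balls or half-balls,
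\begin{equation}\label{schauder}
\sup_{B_R}|D^jh|\le C_jR^{1-j}\sup_{B_{2R}}|\nabla h|,\qquad j\ge1 .
\end{equation}

Our first estimate does not require the gradient to stay away from zero.

\begin{lemma}\label{l osc}
Let $P\in\Gamma$ be at distance at least $2\rho$ from the axis. Suppose that an arc $\Gamma'\subset\Gamma$ through $P$ crosses the meridian disc $B_\rho(P)$ as a graph with Lipschitz constant at most $1$, and that the part $D'$ of the disc on one side of $\Gamma'$ lies in $D$. Then, for $0<\varepsilon<1$,
$$
\sup_{D'\cap B_{\varepsilon\rho}(P)}|\nabla u-\nu(P)|\le C\Big(\varepsilon^\gamma+\osc_{\Gamma'\cap B_{\sqrt\varepsilon\rho}(P)}\nu\Big).
$$
The constants $C,\gamma>0$ depend only on $n$, $\sup|\nabla u|$ and the bounds for $q$.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$. Divide \eqref{meridian} by $A^{zz}$ and differentiate in $r$. Then $w=u_r$ solves
\begin{equation}\label{ur}
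\partial_r\Big(\frac{A^{rr}w_r+2A^{rz}w_z+mw/r}{A^{zz}}\Big)+w_{zz}=0 .
\end{equation}
Dividing by $A^{rr}$ and differentiating in $z$ gives a similar equation for $u_z$. Both are uniformly elliptic equations in divergence form, whose remaining term is the derivative of a bounded function. The claim follows from \cite[Theorem 8.27]{GT}.
\end{proof}

\begin{lemma}\label{l limit}
$\nabla u(X)\to e_n$ as $|X|\to\infty$ in $\Omega^+$.
\end{lemma}

\begin{proof}
Along a subsequence of any sequence $R\to\infty$, the functions $u(RX)/R$ converge in $C^1_{\rm loc}(\{z>0\})$ to a Lipschitz solution $U$ that vanishes on $\{z=0\}$. Since $g'\to0$, Lemma \ref{l osc} gives $|\nabla U-e_n|\le C(z/r)^\gamma$ for $z<r/2$. Hence $U(r,z)\to z$ as $r\to\infty$. As $U_r\le0$, we get $U\ge z$.

The same estimate shows that $U-z=o(z)$ near the point $(r,z)=(1,0)$. By Hopf's lemma, $U=z$ near that point. At any interior zero of $U-z$ we have $\nabla U=e_n$, so the strong maximum principle applies nearby. Thus $U\equiv z$. This proves the claim in each region $\{z\ge\varepsilon|X|\}$, and Lemma \ref{l osc} covers the rest of $\Omega^+$.
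\end{proof}

Let $\kappa$ be the curvature of the meridian curve. Our sign convention is that the derivative of $\nu=(-s,t)$ in the unit tangent direction $(t,s)$ equals $\kappa\,(t,s)$.

\begin{theorem}\label{t shape}
We have $|\nabla u|<1$ in $\Omega$. On $\Gamma$,
$$
u_{\nu\nu}<0,\qquad \kappa>0,\qquad 0<s\le (r_0/r)^m .
$$
In particular $g$ is increasing and concave, and $(s,t)$ maps the meridian curve diffeomorphically onto the half-circle $\{s^2+t^2=1,\ s>0\}$.
\end{theorem}

\begin{proof}
We have $L|\nabla u|^2\ge0$ in $\Omega\setminus\{0\}$. The function $|\nabla u|$ equals $1$ on $\Gamma$, tends to $1$ at infinity and vanishes at the origin. Hence $|\nabla u|<1$ in $\Omega$, and $u_{\nu\nu}<0$ by Hopf's lemma.

On $\Gamma$ we have $D^2u\,\nu=u_{\nu\nu}\nu$, and \eqref{meridian} reads $\kappa-ms/r=-q_1u_{\nu\nu}$. On the upper branch $ds/dr=-\kappa$, so
\begin{equation}\label{rms}
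\frac{d}{dr}\big(r^ms\big)=q_1r^mu_{\nu\nu}<0 .
\end{equation}
By (C3), $s\ge0$, and $s=1$ at $r=r_0$. All the assertions follow.
\end{proof}

We write $f=O_\infty(|y|^{-\tau})$ if $|D^jf|\le C_j|y|^{-\tau-j}$ for all $j\ge0$ and all large $|y|$. We also set
$$
\Delta_*=\Delta'+q_1\partial_n^2,\qquad |y|_*=\big(|y'|^2+y_n^2/q_1\big)^{1/2},\qquad N(y)=|y|_*^{2-n}.
$$

\begin{lemma}\label{l linear}
Let $\tau\in(-1,n)$ be a non-integer. Let $h=h(|y'|,y_n)$ be smooth for $y_n\ge0$ and $|y|$ large, with $h=o(|y|)$. Suppose that $\Delta_*h=O_\infty(|y|^{-\tau-2})$, and that $h_n=O_\infty(|y|^{-\tau-1})$ on $\{y_n=0\}$. Then $h=c_0+c_1N+O_\infty(|y|^{-\tau})$ for some constants $c_0,c_1$.
\end{lemma}

\begin{proof}
Stretch $y_n$ so that $q_1=1$. Subtract an axially symmetric function of order $O_\infty(|y|^{-\tau})$ with the same normal derivative as $h$, and reflect evenly. Since $\tau$ is not an integer, the resulting Poisson equation has a particular solution of order $|y|^{-\tau}$, see \cite{M}. By averaging, we may take it even and axially symmetric.

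What is left is harmonic and $o(|y|)$, so it is a constant plus a series of decaying harmonics. The terms $y_i|y|^{-n}$ are excluded by the symmetries, and the next ones are $O(|y|^{-n})$. Schauder estimates give the bounds for the derivatives.
\end{proof}

For the Laplacian the next expansion is due to \cite{FFS}.

\begin{theorem}\label{t expansion}
There are constants $c,d>0$ such that, with $Y=X-de_n$,
\begin{equation}\label{expansion}
u=Y_n+cN(Y)+O_\infty\big(|Y|^{\frac12-n}\big)\qquad\text{in }\Omega^+ .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\zeta$ be a component of $\nabla u-e_n$, and let $\omega(R)=\sup_{\Omega^+\setminus B_R}|\zeta|$. Far from the origin, $L$ is uniformly elliptic and $L\zeta=0$. Also $\zeta\to0$ at infinity, and $|\zeta|\le C/|X|$ on the upper branch of $\Gamma$ by Theorem \ref{t shape}. Apply the weak Harnack inequality up to the boundary \cite[Theorem 8.26]{GT} to $\omega(R)\pm\zeta$ in $B_{4R}\setminus B_R$, and then the maximum principle outside $B_{2R}$. This gives $\omega(2R)\le\vartheta\,\omega(R)+C/R$ with a fixed $\vartheta<1$. Hence $\nabla u-e_n=O(|X|^{-\varepsilon})$ for some $\varepsilon\in(0,1)$.

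\emph{Step 2.} The function $h$ in \eqref{partial} is defined for $y_n\ge0$ and $|y|$ large. By Step 1 and \eqref{schauder}, $h=O_\infty(|y|^{1-\varepsilon})$. If $\nabla h=O_\infty(|y|^{-\tau-1})$ with $\tau>-1$, then \eqref{partial} shows that Lemma \ref{l linear} applies with any non-integer exponent $\tau'\in(-1,n)$ such that $\tau'+1\le2(\tau+1)$. After finitely many steps, $\nabla h=O_\infty(|y|^{1-n})$. Since $n\ge3$, one more step gives
$$
h=d-cN(y)+O_\infty\big(|y|^{\frac12-n}\big).
$$
Thus $y=Y+O_\infty(|Y|^{2-n})$, and \eqref{expansion} follows.

\emph{Step 3.} We have $d=\lim_{r\to\infty}g(r)>0$. To find the sign of $c$, put
$$
F(\sigma)=a(1)-\int_\sigma^1\rho\,a(\rho)\,d\rho,\qquad T=a(|\nabla u|)\,u_z\nabla u-F(|\nabla u|)\,e_n .
$$
Since $\rho\,a(\rho)$ is strictly increasing, $F>0$ on $[0,1]$. The field $T$ is continuous up to the boundary of $\Omega^+$, divergence free, and tangent to $\Gamma$. Its outward flux through the disc $\{z=0,\ r<r_0\}$ equals $\int F(|\nabla u|)>0$. At infinity,
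$$
T=a(1)A(e_n)(\nabla u-e_n)+O(|\nabla u-e_n|^2)=-(n-2)\,a(1)\,c\,\frac{Y}{|Y|_*^n}+o(|Y|^{1-n}).
$$
The divergence theorem now gives $c>0$.
\end{proof}

\section{Univalence of the gradient}\label{S hodograph}

We now show that $(s,t)$ can be used as independent variables. We start with a classical fact about planar equations; see \cite{AN}.

\begin{lemma}\label{l rado}
Let $\Phi$ be continuous on a closed topological disc whose interior is a planar domain. Suppose that in the interior $\Phi$ is a nonconstant solution of a linear elliptic equation with smooth coefficients and no zero order term. If the boundary is the union of two arcs on each of which $\Phi$ is monotone, then $\Phi$ has no interior critical point.
\end{lemma}

\begin{proof}
Let $P$ be a critical point. By the maximum principle, each component of $\{\Phi>\Phi(P)\}$ meets the boundary. The trace of this set on the boundary is connected, so the set is connected. The same holds for $\{\Phi<\Phi(P)\}$. By \cite{HW}, the two sets occupy at least four alternating sectors at $P$. This contradicts the Jordan curve theorem.
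\end{proof}

Dilations about the point $be_n$ generate the functions
$$
J_b=u-(X-be_n)\cdot\nabla u,\qquad b\in\R .
$$
Note that $\nabla J_b=-D^2u\,(X-be_n)$ and $J_b=J_0+bu_z$. Both $J_b$ and $u_z$ solve the linearized problem
\begin{equation}\label{jacobi}
L\zeta=0\ \text{ in }\Omega\setminus\{0\},\qquad \zeta_\nu=u_{\nu\nu}\zeta\ \text{ on }\Gamma .
\end{equation}
By \eqref{expansion}, in $\Omega^+$,
\begin{equation}\label{Jinfty}
J_d=(n-1)cN(Y)+O_\infty\big(|Y|^{\frac12-n}\big),\qquad u_z=1+O_\infty(|Y|^{1-n}).
\end{equation}

\begin{theorem}\label{t univalent}
The map $\nabla u$ is a homeomorphism of $\overline\Omega$ onto $\overline{B_1}\setminus\{\pm e_n\}$, and a local diffeomorphism away from the origin. There the $2\times2$ Hessian of $u$ in the variables $(r,z)$ has negative determinant, and $u_{rr}<0<u_{zz}$ on the axis. If $a$ is constant near $0$, these statements also hold at the origin.
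\end{theorem}

\begin{proof}
Hopf's lemma, applied to $u_{x_1}$ in $\{x_1>0\}$, gives $u_{rr}<0$ on the axis for $z\ne0$. The equation then gives $u_{zz}>0$ there. If $a$ is constant near $0$, then $u$ is harmonic near the origin and the argument applies at $z=0$ too. On $\Gamma$ the determinant is $\kappa u_{\nu\nu}<0$.

Suppose that the determinant vanishes at $P\in D$. A null vector of the Hessian is either vertical or parallel to $P-be_n$ for some $b$. So $P$ is a critical point of $u_z$ or of some $J_b$.

Add two points at infinity to $\overline D$ to obtain a closed disc. The function $u_z$ extends continuously to it, and increases from $-1$ to $1$ both along the axis and along $\Gamma$. By Lemma \ref{l rado} it has no critical point in $D$.

For $J_b$ we use a conjugate function. Define the stream function $\psi\in C^1(\overline D)$ by $d\psi=r^ma(|\nabla u|)(u_z\,dr-u_r\,dz)$ and $\psi=0$ on the axis. Put
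$$
\Phi=(m+1)\psi-r\psi_r-(z-b)\psi_z,\qquad W=a(|\nabla u|)A(\nabla u)\nabla J_b .
$$
Differentiating the stream functions of the dilates of $u$ gives $d\Phi=r^m(W^z\,dr-W^r\,dz)$. Hence $\Phi$ solves an elliptic equation in $D$ and has the same critical points as $J_b$. It is continuous on $\overline D$ and vanishes on the axis.

For large $R$ consider the Jordan domain $D_R=D\cap\{r^2+(|z|-d)^2/q_1<R^2\}$. Off the axis, and for a suitable orientation, the derivative of $\Phi$ along $\partial D_R$ has the sign of the outward flux of $W$. On the two outer arcs this flux is negative, by \eqref{Jinfty}, the evenness of $u$ and $c>0$. On $\Gamma$ it equals $-a(1)q_1u_{\nu\nu}J_b$, so it has the sign of $J_b$.

Along $\Gamma$ both $z$ and $t/s$ increase, and $s\,dr=t\,dz$. Since $J_b=rs-(z-b)t$ there,
$$
d(J_b/s)=-(z-b)\,d(t/s).
$$
So $J_b/s$ is a concave function of $t/s$, and $\Gamma\cap\{J_b\ge0\}$ is connected. Thus $\Phi$ is nondecreasing on one arc of $\partial D_R$ and nonincreasing on the complementary arc. By Lemma \ref{l rado}, $J_b$ has no critical point in $D$.

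The determinant is therefore negative throughout $D$. The map $(s,t)$ is a proper local diffeomorphism of $D$ into the half-disc $\{s>0,\ s^2+t^2<1\}$, hence a diffeomorphism onto it. It is also a bijection between the boundaries, once the two points at infinity are added. Rotating about the axis completes the proof.
\end{proof}

From now on we regard $r$, $z$ and $u$ as functions of $\xi=\nabla u$, or of $(s,t)=(|\xi'|,\xi_n)$. The Legendre transform
$$
v=u-X\cdot\xi=u+rs-zt
$$
is $J_0$ written in these variables. It is of class $C^1$ in $B_1$, smooth away from $0$, and satisfies
\begin{equation}\label{legendre}
\nabla v=-X,\qquad v_s=r,\qquad v_t=-z,\qquad \tr\big(A(\xi)(D^2v)^{-1}\big)=0 .
\end{equation}
Let $V$ be the $2\times2$ Hessian of $v$ in $(s,t)$, and let $\hat A$ be the corresponding block of $A(\xi)$. Away from the origin, $\det V<0$ and the function $k=r/(ms)$ is smooth and positive, also on the axis. The equation in \eqref{legendre} says that $\tr(\hat AV^{-1})=-1/k$, that is,
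\begin{equation}\label{MA}
\det(V+k\hat A)=k^2\det\hat A .
\end{equation}
In particular $V+k\hat A$ is definite. It is positive definite because $V$ has a positive eigenvalue.

\section{A maximum principle in the hodograph plane and uniqueness}\label{S unique}

In this section we prove one maximum principle and apply it twice: to a pair of solutions, and to the linearized problem.

Fix a catenoidal solution $\tilde u$, with associated functions $\tilde r,\tilde z,\tilde v$. Let $\Sigma=\{s\ge0,\ s^2+t^2<1\}\setminus\{0\}$. Consider functions $\alpha,\beta$ on $\Sigma$ whose even extensions in $s$ are smooth. We say that $(\alpha,\beta)$ is an \emph{elliptic pair} over $\tilde u$ if the matrix
\begin{equation}\label{pair}
B=\begin{pmatrix}\tilde r\beta_s&\tilde r\beta_t\\ \alpha_s-\tilde z\beta_s&\alpha_t-\tilde z\beta_t\end{pmatrix}
\quad\text{is symmetric and}\quad \tr(\Lambda B)=0
\end{equation}
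for some smooth positive definite matrix field $\Lambda$ on $\Sigma$ that is diagonal on the axis $\{s=0\}$.

\begin{lemma}\label{l max}
Let $(\alpha,\beta)$ be a nonconstant elliptic pair. Then it is not constant on any open set. Let $G$ be smooth and even in $s$, with $dG=\mu\,d\beta+\omega\,d\alpha$ for smooth functions $\mu,\omega$. Then $G$ has no local extremum
\begin{itemize}
\item[(i)] at a point with $s>0$ where $(\mu,\omega)\ne(0,0)$;
\item[(ii)] at a point with $s=0$ where $\mu+\tilde z\omega\ne0$.
\end{itemize}
If $a$ is constant near $0$, the same holds with the origin added to $\Sigma$.
\end{lemma}

\begin{proof}
The condition $\tr(\Lambda B)=0$ gives $|B|^2\le-C\det B$ locally. Hence the map $(\alpha,\beta)$ is locally quasiregular in $\{s>0\}$. A nonconstant planar quasiregular map is open and discrete \cite[Chapter 5]{AIM}, which proves the first assertion. Near a point with $s>0$ and $\mu\ne0$, the map $(G,\alpha)$ is also nonconstant and, up to orientation, quasiregular. So it is open. If $\omega\ne0$ we use $(G,\beta)$ instead. This proves (i).

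For (ii), let $c_1=\Lambda^{ss}/\Lambda^{tt}$ and $c_2=\Lambda^{st}/\Lambda^{tt}$. Then \eqref{pair} reads
\begin{equation}\label{system}
\alpha_s=\tilde z\beta_s+\tilde r\beta_t,\qquad \alpha_t=\tilde z\beta_t-\tilde r(c_1\beta_s+2c_2\beta_t).
\end{equation}
Near a point of the axis, $c_2$, $\tilde r_t$ and $\tilde z_s$ are $O(s)$. By Theorem \ref{t univalent}, the functions $\tilde r/s$, $\tilde r_s$ and $\tilde z_t$ are positive there. Eliminating $\alpha$ from \eqref{system} and dividing by $\tilde r$, we get
$$
c_1\beta_{ss}+2c_2\beta_{st}+\beta_{tt}+\frac{\tilde z_t+c_1\tilde r_s}{\tilde r}\,\beta_s=O(|\nabla\beta|).
$$
By \eqref{system} again, $\nabla\beta=\big((\mu+\tilde z\omega)^{-1}I+sS\big)\nabla G$ with a smooth matrix $S$. Substitution gives, near the point,
$$
c^{ss}G_{ss}+2c^{st}G_{st}+c^{tt}G_{tt}+c_3\,G_s/s=O(|\nabla G|),
$$
with continuous coefficients, $(c^{ij})$ positive definite and $c_3>0$.

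Regard $G$ as a smooth function of $\xi\in\R^n$. Then $G_s/s$ is the eigenvalue of its Hessian in the $m$ angular directions. So $G$ solves a uniformly elliptic equation with bounded coefficients and no zero order term in a full neighborhood of the point; on the axis this follows by continuity. If $G$ had a local extremum there, it would be locally constant by the strong maximum principle. Then $(\alpha,\beta)$ would be constant on an open set, which is impossible.
\end{proof}

The lemma applies at every point to a function $E$ such that
\begin{equation}\label{dE}
dE=-\tilde v\,d\beta-t\,d\alpha .
\end{equation}
Indeed, $\tilde v=\tilde u+\tilde rs>0$ where $t=0$, and $\tilde v+\tilde zt=\tilde u>0$ where $s=0$.

\begin{theorem}\label{t unique}
Any two catenoidal solutions of \eqref{P} differ by a dilation.
\end{theorem}

\begin{proof}
Let $u$ and $\tilde u$ be two solutions. Dilate $\tilde u$ so that they have the same constant $c$ in \eqref{expansion}. Define functions of $(s,t)$ by
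$$
\beta=r/\tilde r,\qquad \alpha=\beta\tilde z-z,\qquad E=u-\beta\tilde u .
$$
They are smooth on $\Sigma$. The functions $\beta$ and $E$ are even in $t$, and $\alpha$ is odd.

By \eqref{legendre}, the matrix in \eqref{pair} is $B=V-\beta\tilde V$. Since $k=\beta\tilde k$, the positive definite matrices $V+k\hat A$ and $\beta\tilde V+k\hat A$ have the same determinant, by \eqref{MA}. Hence $\tr(\Lambda B)=0$, where $\Lambda$ is the cofactor matrix of their average. So $(\alpha,\beta)$ is an elliptic pair. Identity \eqref{dE} follows from $du=-s\,dr+t\,dz$ and the same formula for $\tilde u$.

On the unit half-circle $E=0$. We claim that $E\to0$ at the poles as well. The map $c\nabla N$ is a homogeneous diffeomorphism of $\R^n\setminus\{0\}$; let $\Psi$ be its inverse. By \eqref{expansion},
$$
\Psi(\xi-e_n)=Y+O_\infty(|Y|^{-1/2}).
$$
The radial component of the error vanishes on the axis, so it is $O(r|Y|^{-3/2})$. The same holds for $\tilde u$, with $\tilde Y=\tilde X-\tilde de_n$. Therefore $Y_n-\tilde Y_n\to0$ and $\beta=1+O(|Y|^{-3/2})$. Since $u=Y_n+o(1)$ and $\tilde u=\tilde Y_n+o(1)$, the claim follows.

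If $(\alpha,\beta)$ is constant, then $\alpha=0$ and $E=0$, so $u(X)=\beta\tilde u(X/\beta)$. Suppose that it is not constant. By Lemma \ref{l max}, $E\not\equiv0$. Exchanging $u$ and $\tilde u$ replaces $E$ by $-E/\beta$, so we may assume that
$$
M:=\sup_\Sigma E>0 .
$$
By Lemma \ref{l max} the supremum is not attained, and every maximizing sequence tends to the origin. In particular $M\le u(0)$.

Fix $b\in(0,M)$ so close to $M$ that
$$
\mathcal O=\{(s,t)\in\Sigma:\ t\ge0,\ E>b\}
$$
lies in a small neighborhood of the origin on which $\tilde v>0$. On $\mathcal O$ we have $0<\beta<u/\tilde u$. Hence $\alpha\to0$ at the origin within $\mathcal O$. We reach a contradiction in four steps.

\emph{Step 1: $\alpha>0$ in $\mathcal O\cap\{t>0\}$.} If $\alpha<0$ somewhere in $\mathcal O$, then $G=-(E-b)\alpha$ attains a positive maximum over $\mathcal O$ at a point with $t>0$. At that point $\mu=\alpha\tilde v\ne0$. If the point is on the axis, then $\mu+\tilde z\omega=\alpha\tilde u-(E-b)\tilde z<0$. Either case contradicts Lemma \ref{l max}. So $\alpha\ge0$ in $\mathcal O$. The lemma with $G=\alpha$ gives strict inequality for $t>0$.

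\emph{Step 2: $\mathcal O$ does not meet $\{t=0\}$.} At a point of $\mathcal O$ with $t=0$ we have $B_{st}=\tilde r\beta_t=0$ and $B_{tt}=\alpha_t\ge0$. Hence $\tilde r\beta_s=B_{ss}\le0$, and $E_s=-\tilde v\beta_s\ge0$. So once $E(s,0)>b$, this persists as $s$ increases to $1$. But $E(1,0)=0$.

\emph{Step 3: for some $\theta>0$, the function $Z=v-\theta\tilde v$ has a strict local minimum at the origin.} Choose $\theta>0$ and $b'$ such that $b<u(0)-\theta\tilde u(0)<b'<M$. Choose a square $Q=[0,\delta]^2$ on which $b<u-\theta\tilde u<b'$. On $Q\setminus\{0\}$,
\begin{equation}\label{implications}
E>b'\ \Longrightarrow\ \beta<\theta,\qquad\qquad \beta\le\theta\ \Longrightarrow\ E>b .
\end{equation}
Increase $b'$, keeping $b'<M$, so that $\{E>b',\ t\ge0\}\subset Q$. This set meets the axis. Otherwise $(E-b')\alpha$ would attain a positive maximum on it at a point with $s,t>0$, contrary to Lemma \ref{l max}.

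Hence there is $t_0\in(0,\delta]$ with $\beta(0,t_0)<\theta$. At that point $z/\tilde z=\beta-\alpha/\tilde z<\theta$. On the axis $B_{tt}=0$ by \eqref{system}. This means $z_t=\beta\tilde z_t$, and so
$$
(z/\tilde z)_t=\alpha\,\tilde z_t/\tilde z^2 .
$$
Wherever $z/\tilde z<\theta$ on $\{0\}\times(0,t_0]$, we have $\alpha>0$. This follows from \eqref{implications} and Step 1 if $\beta\le\theta$, and from the definition of $\alpha$ if $\beta>\theta$. Consequently $z<\theta\tilde z$ on all of $\{0\}\times(0,t_0]$.

Now
$$
Z_s=(\beta-\theta)\tilde r,\qquad Z_t=\theta\tilde z-z=\alpha+(\theta-\beta)\tilde z .
$$
We have just seen that $Z_t>0$ on $\{0\}\times(0,t_0]$. By Step 2 and \eqref{implications}, $Z_s>0$ on $(0,t_0]\times\{0\}$. So any minimum point of $Z$ on $[0,t_0]^2$ other than the origin has $s,t>0$, and therefore $Z_s\le0$ and $Z_t\le0$. But $Z_s\le0$ gives $\beta\le\theta$, hence $\alpha>0$ and $Z_t>0$. Thus the origin is the only minimum point. As $Z$ is even in $t$, Step 3 is proved.

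\emph{Step 4.} Regard $Z$ as a $C^1$ function of $\xi\in B_1\subset\R^n$; then $\nabla Z(0)=0$. For small $\varepsilon>0$, the function $Z-\varepsilon t$ has a local minimum at a point $\xi_1$ near the origin, and $\xi_1\ne0$. Subtracting the equations \eqref{legendre} for $v$ and $\theta\tilde v$ gives
\begin{equation}\label{Z}
\tr\big((D^2\tilde v)^{-1}A(\xi)(D^2v)^{-1}D^2Z\big)=0 .
\end{equation}
If $\xi_1$ is on the axis, then $A$, $D^2v$ and $D^2\tilde v$ are diagonal there, and both Hessians have signs $(+,\dots,+,-)$. If $\xi_1$ is off the axis, then $Z_s=0$ gives $\beta=\theta$, so $B$ is the $(s,t)$ Hessian of $Z$ at $\xi_1$. Then $B\ge0$, hence $B=0$ and $D^2v=\theta D^2\tilde v$ at $\xi_1$. In both cases \eqref{Z} is elliptic near $\xi_1$.

By the strong maximum principle, $Z-\varepsilon t$ is constant near $\xi_1$. Then $(\alpha,\beta)=(\varepsilon,\theta)$ on an open set, which contradicts Lemma \ref{l max}.
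\end{proof}

We need the linear counterpart only for equations that are smooth at the critical point.

\begin{theorem}\label{t kernel}
Assume that $a$ is constant near $0$, and let $u$ be a catenoidal solution. Let $\zeta=\zeta(r,|z|)\in C^2(\overline\Omega)$ solve \eqref{jacobi}, with $\zeta=O(|X|^{-1/2})$. Then $\zeta=0$.
\end{theorem}

\begin{proof}
By Schauder theory, $\zeta$ is smooth and $\zeta=O_\infty(|X|^{-1/2})$. Regard $\zeta$ as a function of $(s,t)$ and put
$$
\beta=\zeta_s/r,\qquad \alpha=\zeta_t+\beta z,\qquad E=\zeta-\alpha t-\beta v=\zeta-\xi\cdot\nabla_\xi\zeta-\beta u .
$$
These functions are smooth, also at the origin. We have $d\zeta=\alpha\,dt+\beta\,dv$, so \eqref{dE} holds with $\tilde u=u$.

The matrix in \eqref{pair} is $B=D^2_{(s,t)}\zeta-\beta V$. At a given point $P$, it is the Hessian of $\zeta-\alpha(P)u_z-\beta(P)J_0$. This function is annihilated by $L$ and has a critical point at $P$. Hence $\tr(\Lambda B)=0$, where $\Lambda$ is the principal part of $L$ in the coordinates $(s,t)$. By Theorem \ref{t univalent}, $\Lambda$ is smooth and positive definite up to the axis, where it is diagonal. So $(\alpha,\beta)$ is an elliptic pair over $u$.

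On $\Gamma$ we have $\zeta_\nu=u_{\nu\nu}\,\xi\cdot\nabla_\xi\zeta$, so the boundary condition says that $E=0$. In the coordinates $y=(x',u)$ at infinity, \eqref{jacobi} and \eqref{expansion} give $\Delta_*\zeta=O_\infty(|y|^{-n-3/2})$, and $\zeta_n=O_\infty(|y|^{-n-1/2})$ on $\{y_n=0\}$. By Lemma \ref{l linear} and \eqref{Jinfty}, there is a constant $c'$ such that
$$
\zeta'=\zeta-c'J_d=O_\infty\big(|Y|^{\frac12-n}\big)\quad\text{in }\Omega^+ .
$$
Since $J_d=v+d\,t$, the functions $\zeta$ and $\zeta'$ produce the same $E$. By \eqref{expansion}, $(D^2u)^{-1}=O_\infty(|Y|^n)$. Hence, as a function of $Y$,
$$
\nabla_\xi\zeta'=(D^2u)^{-1}\nabla\zeta'=O_\infty(|Y|^{-1/2}).
$$
Its radial component vanishes on the axis, so $\zeta'_s/r=O(|Y|^{-3/2})$. Thus $E\to0$ at the upper pole, and by evenness at the lower one.

So $E$ has an interior extremum, and Lemma \ref{l max} shows that $(\alpha,\beta)$ is constant. Then $E=0$ and $\zeta=\alpha u_z+\beta J_0$. Evenness gives $\alpha=0$. Since $J_0\to-d\ne0$ at infinity, $\beta=0$.
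\end{proof}

\section{Compactness and existence of catenoidal solutions}\label{S exist}

We construct the solution by the method of continuity. The first two results give closedness and openness.

\begin{proposition}\label{p closed}
Let $a_j$ and $a$ satisfy {\rm(A1)} and {\rm(A2)}, with bounds in {\rm(A2)} that are independent of $j$. Suppose that $a_j\to a$ in $C^\infty_{\rm loc}(0,\infty)$. If each $a_j$ admits a catenoidal solution, then so does $a$.
\end{proposition}

\begin{proof}
Let $u_j$ be the solutions with $r_0=1$. By Theorem \ref{t shape} they are $1$-Lipschitz, and their profiles $g_j$ are concave, with
\begin{equation}\label{slope}
0<g_j'(r)\le(r^{2m}-1)^{-1/2}.
\end{equation}
Along a subsequence, $u_j\to u$ and $g_j\to g$ locally uniformly. The planar set $K=\{r\ge1,\ |z|\le g(r)\}$ is convex, and $u=0$ on it. Let $\Omega$ be the complement of the corresponding solid of revolution. Then $u_j\to u$ in $C^1_{\rm loc}(\Omega)$, and $u$ solves the limit equation there.

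\emph{Positivity and monotonicity.} Apply Lemma \ref{l osc} to $u_j$ at $(R,g_j(R))$, with $R$ large and $\rho=R/2$. By \eqref{slope}, we find a point of $\Omega^+$ where $u_z>1/2$. So $u\not\equiv0$, and $u>0$ in $\Omega$ by Harnack's inequality. In particular $u_r\not\equiv0$.

By \eqref{ur}, the functions $-\partial_ru_j$ satisfy Harnack inequalities on compact subsets of $D$, with constants independent of $j$. Hence $u_r<0$ in $D$. So $u$ is smooth in $D$, and $u_z>0$ in $D\cap\{z>0\}$ by the strong maximum principle.

On the axis, $u$ is an even convex function of $z$, by Theorem \ref{t univalent}. If $u_z(0,z_0)=0$ for some $z_0>0$, then $u(0,z)$ is constant for $|z|\le z_0$. Then $u$ has a local maximum at the origin and is not locally constant, which contradicts Harnack's inequality. This proves (C3).

\emph{The set $K$ has no corners.} Suppose that the normal cone of $K$ at a point $P$ has nonempty interior. This includes the case where $K$ is a ray and $P$ its endpoint. Take a unit vector $e$ in that interior and put $\ell(X)=e\cdot(X-P)$. Points of the half-plane $\{\ell\ge0\}$ have distance at least $c_0|X-P|$ from $K$, for some $c_0>0$. By Hopf's barrier and the Lipschitz bound,
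$$
\lambda:=\liminf_{X\to P,\ \ell(X)>0}\frac{u(X)}{\ell(X)}\in(0,1].
$$
Given $\varepsilon\in(0,\lambda/2)$, the function $w=u-(\lambda-\varepsilon)\ell$ is nonnegative in $B_{2\rho}(P)$ for all small $\rho$. By \eqref{meridian}, $|A^{ij}w_{ij}|\le C$ in $B_{2\rho}(P)\setminus K$, where $i,j\in\{r,z\}$.

We apply the Krylov--Safonov Harnack inequality twice along the semicircle $\partial B_\rho(P)\cap\{\ell\ge0\}$. At its midpoint $u\ge\lambda\rho/2$, so $w=u\ge c_1\rho$ at its endpoints. Hence $w\ge c_2\rho$ on the whole semicircle when $\rho$ is small. The constants $c_1,c_2>0$ do not depend on $\varepsilon$ or $\rho$. For a large fixed $C_1$ and small $\rho$, the maximum principle gives $w\ge c_2\ell/2+C_1\ell^2$ in the half-disc. So $\lambda\ge\lambda-\varepsilon+c_2/2$, which is false for small $\varepsilon$.

\emph{Smoothness.} Thus $K$ has nonempty interior and a $C^1$ boundary, and $g>0$ on $(1,\infty)$. By convexity, the normals of the curves $\Gamma_j$ converge locally uniformly. By Lemma \ref{l osc}, each $P\in\partial K$ has a neighborhood in which $|\nabla u_j-\nu(P)|\le1/10$ on $\{u_j>0\}$, for all large $j$. Now \eqref{schauder} bounds all derivatives up to the free boundary, uniformly in $j$. Hence $\Gamma$ is smooth, $u$ is smooth up to $\Gamma$, and $|\nabla u|=1$ there. Finally, \eqref{slope} shows that $g$ is smooth on $(1,\infty)$ and that $g'\to0$.
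\end{proof}

\begin{proposition}\label{p open}
Let $a$ satisfy {\rm(A1)} and {\rm(A2)} and be constant near $0$. The set of $\tau\in[0,1]$ for which the coefficient $a^\tau$ admits a catenoidal solution is relatively open.
\end{proposition}

\begin{proof}
The coefficient $a^\tau$ has $q_\tau=1+\tau(q-1)$, and the matrix $A_\tau(\xi)$ is smooth in $(\tau,\xi)$. Let $u$ be a catenoidal solution for $\tau=\tau_0$.

Let $C^{j,1/2}_\delta$ be the usual weighted H\"older space of functions of $(r,|z|)$ that decay like $|X|^{-\delta}$, with each derivative gaining one power of $|X|$. Put
$$
\mathcal X=C^{2,1/2}_{1/2}(\overline\Omega),\qquad \mathcal Y=C^{0,1/2}_{5/2}(\overline\Omega)\times C^{1,1/2}_{3/2}(\Gamma).
$$
Take a smooth radial function $\chi$ that vanishes near the origin and equals $1$ outside a small ball compactly contained in $\Omega$. For small $\zeta\in\mathcal X$, the map $T_\zeta(X)=X-\chi\zeta\,\nabla u/|\nabla u|^2$ is an embedding of $\overline\Omega$; recall that $d>0$. Define $u_\zeta$ on its image by $u_\zeta\circ T_\zeta=u+(1-\chi)\zeta$, and set
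$$
\mathcal F(\zeta,\tau)=\Big(\tr\big(A_\tau(\nabla u_\zeta)D^2u_\zeta\big)\circ T_\zeta,\ \ \tfrac12\big(|\nabla u_\zeta|^2-1\big)\circ T_\zeta\big|_\Gamma\Big).
$$
Since $D^2u=O_\infty(|X|^{-n})$ and $n\ge3$, this is a $C^1$ map into $\mathcal Y$. It vanishes at $(0,\tau_0)$. The first variation of $u_\zeta$ is $\zeta$, so
\begin{equation}\label{derivative}
D_\zeta\mathcal F(0,\tau_0)\,\zeta=\big(a(|\nabla u|)^{-\tau_0}L\zeta,\ \ \zeta_\nu-u_{\nu\nu}\zeta\big).
\end{equation}

We check that this operator is Fredholm of index zero. Let $\varphi$ be a smooth positive function of $(r,|z|)$ that equals $|Y|_*^{-1/2}-\varepsilon Y_n|Y|_*^{-3/2}$ far out in $\Omega^+$. Because $1/2<n-2$, for small $\varepsilon>0$ there is $c_0>0$ such that, outside a compact set,
$$
L\varphi\le-c_0(1+|X|)^{-5/2}\ \text{ in }\Omega,\qquad \varphi_\nu\le-c_0(1+|X|)^{-3/2}\ \text{ on }\Gamma .
$$
Choose a radial $\eta\in C_c^\infty(\R^n)$, $\eta\ge0$, so large on that compact set that these inequalities hold everywhere for $(L-\eta,\ \partial_\nu-\eta)$. With the barrier $\varphi$, the maximum principle, exhaustion by bounded domains and Schauder estimates show that this pair is an isomorphism of $\mathcal X$ onto $\mathcal Y$. Apart from the positive factor in its first component, \eqref{derivative} is a compact perturbation of it, since $u_{\nu\nu}=O_\infty(|X|^{-n})$.

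By Theorem \ref{t kernel}, the operator \eqref{derivative} is injective, hence invertible. For $\tau$ near $\tau_0$, the implicit function theorem gives a solution $u_\zeta$ of \eqref{P}, extended by zero. It is smooth up to its free boundary, by \eqref{partial} and Schauder theory. Its meridian curve is $C^2$ close to that of $u$, which has $\kappa>0$ at the neck. So (C1) and (C2) hold.

It remains to check (C3). We know that $\nabla u_\zeta-e_n=O(|X|^{-3/2})$ on the upper end. Given this, neither the proof of \eqref{rms} nor Step 2 of Theorem \ref{t expansion} uses (C3). Thus, on the upper branch of the new free boundary, $r^ms$ is strictly decreasing and $s=O(r^{1-n})$. So $r^ms\to0$, and therefore $s>0$. The maximum principle for $\partial_{x_1}u_\zeta$ in $\{x_1>0\}$ and for $\partial_zu_\zeta$ in $\{z>0\}$ now gives (C3).
\end{proof}

\begin{theorem}\label{t exist}
For every $n\ge3$ and every coefficient satisfying {\rm(A1)} and {\rm(A2)}, problem \eqref{P} has exactly one catenoidal solution with $r_0=1$.
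\end{theorem}

\begin{proof}
Uniqueness is Theorem \ref{t unique}. For $a\equiv1$ and every $n\ge3$, a catenoidal solution exists by \cite[Theorem 1]{LWW}; see \cite[Section 1.1]{FFS} for the properties of its profile and its behavior at infinity.

If $a$ is constant near $0$, Propositions \ref{p closed} and \ref{p open} show that $a^\tau$ admits a catenoidal solution for every $\tau\in[0,1]$.

For general $a$, take a smooth function $\eta\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Define $a_j$ by $a_j(1)=a(1)$ and
$$
\frac{\sigma a_j'(\sigma)}{a_j(\sigma)}=\eta(j\sigma)\big(q(\sigma)-1\big).
$$
Each $a_j$ is constant near $0$, and $a_j=a$ on $[2/j,\infty)$ for $j\ge2$. The bounds in (A2) are uniform in $j$, so Proposition \ref{p closed} concludes the proof.
\end{proof}

We finish by stating the result for the two examples in \eqref{examples}.

\begin{corollary}
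For all $n\ge3$ and $1<p<\infty$, the problem
$$
\Delta_pu=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }\partial\{u>0\}
$$
has a catenoidal solution in $\R^n$, unique up to dilations. Its free boundary is connected and is asymptotic to two parallel hyperplanes.
\end{corollary}

\begin{corollary}
For all $n\ge3$ and $0<\Theta<\pi/2$, there is a connected, properly embedded minimal hypersurface in $\R^n\times[0,\infty)$ that meets $\R^n\times\{0\}$ at the constant angle $\Theta$, is invariant under $O(n-1)\times O(1)$, and has two ends, each asymptotic to a half-hyperplane. It is the graph of $u\tan\Theta$ over $\overline\Omega$ for a catenoidal solution $u$, and it is unique up to dilations among such graphs.
\end{corollary}

\end{document}
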